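# A first order rigidity transition with continuous elastic moduli on BCC and FCC networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by Chubynsky and Thorpe suggest that rigidity percolation on diluted central-force BCC and FCC lattices is first order: one bond turns a network of tiny rigid clusters into one that is almost entirely rigid. The elastic moduli nevertheless appear to vanish continuously. We prove all of these statements on both lattices for anisotropic dilution, in which three bond directions are weakly diluted and the density of the remaining bonds is varied. We also show that the continuity has a general cause. In any independently diluted lattice, the moduli vanish whenever the stressed regions are finite, even if an arbitrarily small increase in density makes most of the network rigid. This second result covers uniform bond and site dilution. Whether the transition is first order under uniform dilution remains open.

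## I. INTRODUCTION

This paper concerns the way in which a three-dimensional (3D) network of springs becomes rigid. Chubynsky and Thorpe [1] studied the question with an approximate pebble game. On bond-diluted BCC and FCC lattices they saw a jump in the size of the largest rigid cluster, produced by a single bond, and a break in the slope of the number of floppy modes. Since computed elastic moduli show no jump [2], they described the transition as geometrically first order but physically second order. Our aim is to prove that this combination occurs on these lattices and to explain why it is natural.

We first review the background and state the results. Section II treats the moduli of a general diluted lattice. Section III shows that rigid clusters have a surface cost, and Section IV uses this to analyze the transition. Some probability estimates are collected in the Appendix.

### A. Rigidity theory

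A network is a set $\omega$ of bonds between sites at positions $r_x$. A displacement field $u$ stretches a pair $e=\{x,y\}$ by
$$(\mathsf Ru)_e=(r_y-r_x)\cdot(u_y-u_x).$$
A *floppy mode* stretches no bond. A *self-stress* is a function $\sigma$ on the bonds with $\sum_y\sigma_{xy}(r_y-r_x)=0$ at every site. A bond is *stressed* if it lies in the support of a finitely supported self-stress. The connected components of the stressed bonds are the *stress clusters*.

Two sites are *mutually rigid* if no floppy mode stretches the pair. By linear algebra, this is always due to finitely many bonds. A *rigid cluster* is a maximal set of mutually rigid sites. For generic positions in 3D, floppy modes act on each cluster as rigid motions, and two clusters share at most two sites. We call a cluster with at least five sites a *body*.

For a finite set $A$ of pairs, let $\operatorname{rk}A$ be the rank of the corresponding rows of $\mathsf R$, and let $\operatorname{cl}A$ be the set of pairs that $A$ makes mutually rigid. We use the following form of the Dress conjecture. For generic positions and $F=\operatorname{cl}A$,
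$$\operatorname{rk}F=|F_0|+\sum_X(3|X|-6)-H,\qquad H=\sum_h(d_h-1).\tag{1}$$
Here $X$ runs over the bodies, and $h$ runs over the *hinges*, the pairs lying in $d_h\ge2$ bodies. The set $F_0$ consists of the pairs of $F$ in no body, and these are exactly the pairs in no self-stress of $F$.

Clinch, Jackson and Tanigawa proved these statements for the unique maximal abstract 3-rigidity matroid [3, Part II, Theorem 6.3]; see also [4]. A recent preprint of Jackson and Tanigawa [5] proves that this matroid is the generic 3D rigidity matroid.

For a symmetric strain matrix $a$, put $g_e=(r_y-r_x)\cdot a(r_y-r_x)$. The homogenized elastic energy is
$$C(a)=\inf_u\big\langle\,\omega\,(g+\mathsf Ru)^2\big\rangle.\tag{2}$$
Here $\omega_e$ is the indicator of a present bond, and $\langle\cdot\rangle$ is the expected sum over the bonds of one unit cell. The infimum runs over bounded stationary fields that depend locally on the network. The moduli are the coefficients of the quadratic form $C$. Other spring constants, bounded above and below, change $C$ by a bounded factor.

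### B. Rigidity percolation

The mathematical study of rigidity percolation on lattices began with Holroyd [6]. A jump was found on Bethe lattices [7] and proved for planar rigidity of random graphs [8]. Peled recently located the transition of random graphs in every dimension [9]. These are mean-field networks, in which clusters have no surface tension.

Abrupt transitions also occur when braces are added to an undiluted isostatic lattice [10], but there the threshold density tends to zero with increasing size. The behavior of the moduli at several kinds of marginal point is compared numerically in [11].

Our treatment of the jump follows the Imry–Ma comparison of surface energy with volume fluctuations [12] and its rigorous versions for the random-field Ising model [13]. No symmetry relates the two phases here, so we locate their coexistence with truncated free energies, an idea from Pirogov–Sinai theory [14]. A related transition was observed numerically for matchings of the diluted cubic lattice [15].

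### C. Results

**Theorem 1.** Take a periodic graph of bounded degree in any dimension. Its sites may be displaced by a bounded stationary field, independent of the dilution. Keep its bonds, or its sites, independently with periodic probabilities $\mathbf p$ lying in $(0,1)$. Suppose that all stress clusters are almost surely finite at $\mathbf p$.

Then $C_{\mathbf p}=0$, and $C_{\mathbf p'}\to0$ as $\mathbf p'\to\mathbf p$. If the diameter of the stress cluster of each site also has a finite fourth moment, there is a constant $K$ such that raising the probabilities by at most $\delta$ gives, for small $\delta$,
$$C(a)\le K|a|^2\,[\ln(1/\delta)]^{-1/2}.$$

To state the second result, label the BCC or FCC sites by $\mathbb Z^3$, using three nearest-neighbor vectors as a basis. The bonds $\{x,x+e_i\}$ form the *frame*. The remaining bonds $\{x,x+v\}$ are *braces*. They have $b=1$ direction, $v=e_1+e_2+e_3$, for BCC, and $b=3$ directions, $v=e_i-e_j$ with $i<j$, for FCC. All these bonds are said to be *based* at $x$.

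Frame bonds are kept with probability $1-\varepsilon$ and braces with probability $q\in(0,1)$, all independently. Each site is displaced from its lattice position $\bar x$ by an independent vector, uniform in a small ball, so the positions are generic. Let $f(q)$ be the limiting number of floppy modes per site in a large cube.

**Theorem 2.** For either lattice and all sufficiently small $\varepsilon>0$, there is a threshold $q_c=3\varepsilon/b+O(\varepsilon^{3/2})$ with the following properties.

(a) For $q\le q_c$, all rigid clusters and stress clusters are finite. The probability that the origin belongs to one with more than $m$ sites is at most $Ke^{-m^c}$, with constants $K,c>0$ independent of $q$.

(b) For every $q>q_c$, there is almost surely a rigid cluster of density $1-O(\varepsilon^{3/2})$.

(c) The slope of $f$ at $q_c$ jumps from $-b+O(\varepsilon^{1/2})$ to $O(\varepsilon^{3/2})$.

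(d) Regard the lattice with periodic boundary conditions as a finite generic network of $N=n^3$ sites, with $n$ a power of two. Dilute the frame and insert the braces in random order. With probability tending to one, a single insertion takes the largest rigid cluster from at most $N^{1/1000}$ sites to $[1-O(\varepsilon^{3/2})]N$ sites. The brace density at this moment tends to $q_c$ in probability.

(e) The form $C$ is zero for $q\le q_c$ and positive definite for $q>q_c$. As $q\downarrow q_c$, it is $O(|\ln(q-q_c)|^{-1/2})$.

Theorem 2 relies on [5] through Eq. (1). Theorem 1 does not.

## II. ELASTIC MODULI: GENERAL CONSIDERATIONS

The difficulty in Theorem 1 is that an infinite isostatic network might carry a load applied at infinity without containing any finite self-stress. We exclude this by adding a few bonds and averaging. The averaged stress responds only mildly to the removal of a bond, which is impossible if there are few self-stresses available to reroute the load. We use the Fourier expansion on a product space [16], and a boundary dimension count of the kind that identifies free and wired currents on amenable graphs [17].

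### A. Averaging the stress

In the Hilbert space of stationary bond fields, project $\omega g$ orthogonally to all the fields $\omega\mathsf Ru$ in Eq. (2). The result $\sigma$ vanishes on absent bonds, and orthogonality gives force balance at every site. Thus $\sigma$ is a self-stress, and
$$C=\langle\sigma^2\rangle=\langle\sigma g\rangle.$$
For fixed positions, expand $\sigma$ in products of the variables $\chi_e=(\omega_e-p_e)/\sqrt{p_e(1-p_e)}$. Let $w_k$ be the contribution of degree $k$ to $\langle\sigma^2\rangle$, so that $\sum_kw_k=C$.

For $0<t\le1/2$, add bonds independently to obtain $\omega^t\supseteq\omega$, with probabilities $p'_e$ given by
$$\frac{1-p'_e}{p'_e}=(1-t)\frac{1-p_e}{p_e}.$$
Then $p'_e-p_e\le t$ and $\mathbb E[\chi_e\mid\omega^t]=\sqrt{1-t}\,\chi'_e$, where $\chi'_e$ is the normalized variable for $\omega^t$.

Let $\sigma^t$ be the conditional expectation of $\sigma$ given $\omega^t$ and the positions. It is a stationary self-stress of $\omega^t$ with Fourier weights $(1-t)^kw_k$. It satisfies $\langle\sigma^tg\rangle=C$ and converges to $\sigma$ in mean square as $t\to0$. The quantity $I(t)=\sum_kk(1-t)^kw_k$ obeys
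$$\lim_{t\to0}tI(t)=0,\qquad\int_0^1I(t)\,dt\le C,\tag{3}$$
the first by dominated convergence.

For a bond $e$, put
$$\Delta^e=\sigma^t(\omega^t)-\sigma^t(\omega^t\setminus e).$$
This is well defined because $p'_e<1$. It is a self-stress of $\omega^t$, and its value on $e$ is $\sigma^t_e$. Translation invariance lets us exchange the sum over observed bonds with the sum over removed bonds. A Fourier term of degree $k$ is affected by $k$ removals, so
$$\big\langle\|\Delta^e\|_{\ell^2}^2\big\rangle\le KI(t).$$
If $P$ is the orthogonal projection onto the square-summable self-stresses of $\omega^t$, it follows that
$$|\sigma^t_e|\le\sqrt{P_{ee}}\;\|\Delta^e\|_{\ell^2}.\tag{4}$$

Now let $\omega^0\subseteq\omega$ be a jointly stationary subnetwork, with $\omega\setminus\omega^0$ of density $O(\delta)$. Let $Z$ be the set of lattice bonds that are not stressed in $\omega^0$.

Fix a large box. Suppose a self-stress of $\omega^t$ vanishes on the bonds leaving the box and on the bonds of $\omega^t\setminus\omega^0$ inside it. Its restriction to the box is then a finite self-stress of $\omega^0$, and so vanishes on $Z$. The number of bonds just listed therefore bounds the rank of the submatrix of $P$ indexed by the bonds of $Z$ in the box. It also bounds the trace, since the eigenvalues lie in $[0,1]$.

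Dividing by the volume gives $\langle P_{ee}1_Z\rangle\le K(t+\delta)$. Equation (4) and the Cauchy–Schwarz inequality now yield
$$\big\langle|\sigma^t|1_Z\big\rangle^2\le K(t+\delta)I(t).\tag{5}$$
For site dilution the same argument applies, with site variables in the expansion and an endpoint of $e$ removed in the definition of $\Delta^e$.

### B. Proof of Theorem 1

Take $\omega^0=\omega$ and $\delta=0$. Equations (3) and (5) show that $\sigma$ vanishes on every unstressed bond. Its restriction to each stress cluster is therefore a self-stress. The sum of $\sigma_eg_e$ over a finite cluster is zero, because $g=\mathsf R(ar)$. Averaging $\sigma g$ within each cluster does not change its mean, so $C=0$.

By Eq. (2), $C(a)$ is an infimum of polynomials in $\mathbf p$. It is thus upper semicontinuous, and hence continuous wherever it vanishes.

For the quantitative bound, let $\omega^0$ have probabilities $\mathbf p$ and $\omega$ the raised probabilities. Assume $|a|=1$ and $C>0$. On each stress cluster of $\omega^0$, set $u_x=-a(r_x-r_*)$, where $r_*$ is the centroid of the cluster. Set $u=0$ elsewhere. Then $g'=g+\mathsf Ru$ is supported on $Z$ and has a finite fourth moment. Force balance and stationarity give, for any $M>0$,
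$$C=\langle\sigma^tg'\rangle\le M\langle|\sigma^t|1_Z\rangle+\sqrt{C\langle g'^4\rangle}\,/M.$$
Choosing $M^2=4\langle g'^4\rangle/C$ and using Eq. (5), we find $C^3\le K(t+\delta)I(t)$. Divide by $t+\delta$ and integrate over $0<t<1/2$. By Eq. (3), $C^2\ln(1/2\delta)\le K$. ∎

### C. Uniform dilution

The event that a stress cluster has more than $m$ sites is a union of increasing local events. Its probability is therefore left-continuous in $p$. If the cluster size distribution stays tight as $p\uparrow p_c$, the clusters are finite at $p_c$ and Theorem 1 applies.

Thus, on uniformly diluted BCC and FCC lattices, *the moduli cannot jump at the threshold unless the mean stress cluster size diverges as it is approached from below*. For bond dilution, the simulations of [1] found no stressed bonds at all below the transition.

## III. THE SURFACE COST OF RIGID CLUSTERS

We now work on the torus $T=(\mathbb Z/n\mathbb Z)^3$, with $n$ large and generic positions. Distances between site labels use the maximum norm, and $B(x,R)$ is the ball of radius $R$. Sites at distance one are *adjacent*, and connectedness of a set of sites refers to this relation. Every lattice bond joins adjacent sites. A *line* is a cycle of $n$ sites in direction $e_1$. Except in Section IV F, $K$ and $c$ now denote absolute positive constants.

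We need a standard fact about boundaries [18]. For a finite connected $\gamma\subset\mathbb Z^3$, let $\hat\gamma$ consist of the sites from which every frame path to infinity meets $\gamma$. Then the sites outside $\hat\gamma$ and adjacent to it form a connected set, and each is adjacent to $\gamma$. The same holds on $T$ for sets of diameter below $n/10$. In particular, if a subset of $T$ has only such components $\gamma$, the sites in no $\hat\gamma$ form a connected set that meets every line.

### A. Counting hinges

Call a set $F$ of pairs *admissible* if it is the closure of a set of lattice bonds and each of its pairs lies in a body. Define
$$\Phi(F)=\operatorname{rk}F+|\omega\setminus F|.$$
For a set $A$ of lattice bonds, let $A^\circ$ be $\operatorname{cl}A$ with the pairs $F_0$ of Eq. (1) removed. Each removed pair lies in $A$ and lowers the rank by one. Hence $A^\circ$ is admissible, is spanned by $A\cap A^\circ$, contains all stressed bonds of $A$, and satisfies
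$$\Phi(A^\circ)\le\operatorname{rk}A+|\omega\setminus A|.\tag{6}$$

A site $x$ is *covered* by $F$ if it lies in a body, and *solid* if $B(x,1)$ lies in one body. Let $\Gamma(F)$ be the set of covered sites that are not solid. The neighbors of a solid site are covered, and adjacent solid sites have the same body. Write $\partial X$ for the set of frame bonds, present or not, with exactly one end in $X$.

**Lemma 1.** With $\tau=1/324$, every admissible $F$ satisfies
$$\operatorname{rk}F-|F\cap\text{frame}|\ \ge\ \sum_X\big(\tfrac12|\partial X|-8\big)\ \ge\ \tau|\Gamma(F)|-8.\tag{7}$$

*Proof.* As in [4], we apply the rank formula around one site. Suppose $x$ lies in $t_x\ge1$ bodies, and put $H_x=\sum_{h\ni x}(d_h-1)$. The union $U$ of these bodies has $1+\sum_{X\ni x}(|X|-1)-H_x$ sites. The restriction of $F$ to $U$ is closed and has exactly these bodies. Equation (1) gives
$$\sum_{X\ni x}(3|X|-6)-H_x\le3|U|-6,$$
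that is, $2H_x\le3(t_x-1)$.

Let there be $t$ bodies covering $V$ sites. Summing over $x$ gives $4H\le3\sum|X|-3V$. Equation (1) and $\operatorname{rk}F\le3V$ bound the right side by $6t+H$. Thus $H\le2t$, and
$$\operatorname{rk}F\ge\sum_X(3|X|-8).$$
A body contains $3|X|-|\partial X|/2$ frame bonds, which proves the first inequality.

If $|\partial X|\le17$, the isoperimetric inequality shows that $X$ or its complement has bounded size. That set lifts to $\mathbb Z^3$, where $|\partial S|\ge6|S|^{2/3}$, so it has at most four sites. Hence $|\partial X|\ge18$ for all bodies except possibly one that fills nearly all of $T$. The middle sum in Eq. (7) is therefore at least $\frac1{18}\sum|\partial X|-8$.

Finally, for $x\in\Gamma(F)$ the ball $B(x,1)$ contains a bond of some $\partial X$, and each frame bond lies in 18 such balls. ∎

We draw two consequences. Call a missing frame bond or a present brace a *defect*.

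First, *a nonzero finite self-stress or finitely supported floppy mode requires two defects*. For the minimal support $A$ of a self-stress, apply Eq. (7) to $\operatorname{cl}A$ in a very large torus. It gives $|A|-1-|A\cap\text{frame}|\ge1$. For a mode, the lexicographically first moving site must lack a backward frame bond, and the last must lack a forward one.

Second, *there is an $\ell_0$ such that the full lattice within $B(x,\ell_0)$ makes $B(x,1)$ mutually rigid*. Let $A$ consist of all bonds inside the cube $\{0,\dots,n-1\}^3$. Since $\operatorname{rk}A^\circ+|A\setminus A^\circ|\le3N$, Eq. (7) gives
$$\tau|\Gamma(A^\circ)|+|\text{braces}\setminus A^\circ|\le Kn^2.$$
All but $O(n^2)$ sites are therefore solid. One solid site in the interior of the cube proves the claim, by translation.

### B. Removing small droplets

Order the sites lexicographically. Order bonds by base site and direction, and displacement coordinates by site and axis. A present bond based at $x$ is *$R$-marked* if it is the last bond in the support of a self-stress within $B(x,R)$. A coordinate at $x$ is *$R$-marked* if it is the last nonzero coordinate of a floppy mode supported in $B(x,R)$.

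Let $m^-_R(x)$ and $m^+_R(x)$ count the marked bonds and coordinates. By genericity, they depend only on the bonds based within distance $R+1$, and they make sense on $T$ for $n>10R$. If $\beta(x)$ present bonds are based at $x$, put
$$h_R(x)=[3-m^+_R(x)]-[\beta(x)-m^-_R(x)].$$
This is the local Maxwell count, corrected for modes and stresses of range at most $R$. Also put
$$\Phi^+=\sum_x(3-m^+_R),\qquad\Phi^-=\sum_x(\beta-m^-_R).$$

Call $F$ *$m$-sparse* if all components of the graph $F$ have diameter at most $m$. Call it *$m$-dense* if it has a body whose complement has only components of diameter at most $m$.

**Lemma 2.** For admissible $F$ and $R<n/10$, there is an admissible $F^\flat$ with the following properties. Write $\Gamma=\Gamma(F^\flat)$, and let $s$ be the indicator of the solid sites of $F^\flat$.

(i) Every component of $\Gamma$ has more than $R$ sites.

(ii) If $d(x)$ counts the defects based at $x$, then
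$$\Phi(F)\ge\Phi^-+\sum_xs(x)h_R(x)+\tau|\Gamma|-\sum_{x\in\Gamma}d(x)-8.\tag{8}$$

(iii) If $|\Gamma|\le m$, with $R\le m<n/10$, then $F$ is $m$-sparse or $m$-dense.

*Proof.* Call a set small if its diameter is at most $R$. A *cavity* is a small component $W$ of the complement of a body $X$, where $X$ lies in a component of $F$ that is not small. We *fill* it by adding all lattice bonds that meet $W$ and taking the closure $F'$.

All outside neighbors of $W$ lie in $X$. The modes of $F$ vanishing on $X$ therefore split as $U_W\oplus U_{\rm out}$, supported in $W$ and outside $X\cup W$. The added frame bonds remove exactly $U_W$, as one sees by considering the first moving site in $W$.

Every site $y\notin X\cup W$ is moved by some mode in $U_{\rm out}$. The equations defining $U_{\rm out}$ do not involve positions in $W$, so by genericity $y$ is not mutually rigid with any site of $W$. Thus $F'$ is $F$ together with all pairs in $X\cup W$, and it is admissible. The body $X\cup W$ absorbs $X$ and all bodies meeting $W$. The other bodies are unchanged.

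The modes in $U_W$ that stretch no bond of $\omega\cap(F'\setminus F)$ are floppy modes of $\omega$. Putting a basis of them in echelon form gives
$$\Phi(F')-\Phi(F)=\dim U_W-|\omega\cap(F'\setminus F)|\le\sum_{x\in W}m^+_R(x).$$

Filling creates no new cavities. Fill a largest available cavity until none remains. The filled sets are disjoint. Otherwise, the first later cavity to meet a filled set $W$ would belong to a body that misses $W$ and contains at most two of its neighbors. That cavity would strictly contain $W$, contrary to the order chosen.

Next delete all small components, and call the result $F^\flat$. Deleting a component raises $\Phi$ by at most the number of independent self-stresses of $\omega$ in it. This is at most the sum of $m_R^-$ over its sites. Filled sites have $s=1$ and deleted sites have $s=0$, so
$$\Phi(F)\ge\Phi(F^\flat)-\sum_x[s\,m_R^++(1-s)m_R^-].$$
The bonds based at $x$ contribute $3-\beta(x)$ to $|F^\flat\cap\text{frame}|-|F^\flat\cap\omega|$ if $x$ is solid. They contribute zero if $x$ is uncovered, and at least $-d(x)$ otherwise. Lemma 1 now gives (ii).

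Suppose that a component $\gamma$ of $\Gamma$ is small. The outside neighbors of $\hat\gamma$ are connected and avoid $\Gamma$. They are thus all uncovered, or all solid in one body. In the first case $F^\flat$ has a small component. In the second, that body contains $\hat\gamma$ because it has no cavity, so the sites of $\gamma$ are solid. Both cases are impossible, proving (i).

For (iii), repeat the construction on $F^\flat$ with $m$ in place of $R$. Neither operation enlarges $\Gamma$, so by (i) it becomes empty. Either nothing remains, in which case $F$ was $m$-sparse, or one body fills $T$, in which case $F$ was $m$-dense. ∎

## IV. RANDOMLY DILUTED BCC AND FCC NETWORKS

### A. Maxwell counting at successive scales

Fix a sufficiently large power of two $R_0>\ell_0$. Set $R_{j+1}=R_j^{24}$ and $\kappa=3\cdot24^4$.

Let $D_0$ be the set of sites carrying a defect or an $R_0$-mark. For $j\ge1$, let $D_j$ be the set of sites carrying a mark that first appears at scale $R_j$. For every mark, choose a stress or mode exhibiting it at its first scale, and call this its *witness*. Define
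$$\pi_j=\mathbb P(0\in D_j),\qquad\mu_j(q)=\mathbb E\,h_{R_j}(0),\qquad\mathcal B_k=\bigcup_{j\le k}\bigcup_{x\in D_j}B(x,2R_j).$$
Our induction hypothesis is
$$(\mathrm H_k):\qquad\pi_j\le R_j^{-\kappa}\quad\text{for all }j\le k.$$

**Lemma 3.** Assume $(\mathrm H_k)$, and let $n\in[R_{k+3},R_{k+4}]$ be a power of two. Take $R=R_k$ in Section III B. With probability at least $1-\exp(-R_k^{1/100})$, the following hold.

(i) Every component of $\mathcal B_k$ has fewer than $R_k^8$ sites.

(ii) The average $\bar h=(\Phi^+-\Phi^-)/N$ satisfies $|\bar h-\mu_k|\le n^{-5/4}$.

(iii) For every admissible $F$, with $\bar s$ the average of $s$,
$$\Phi(F)\ge(1-\bar s)\Phi^-+\bar s\,\Phi^++\tfrac12\tau|\Gamma|-KR_k^4.\tag{9}$$

The proof is in the Appendix.

On this event, each component of $\mathcal B_k$ lifts to $\mathbb Z^3$. The witnesses of either kind within it have distinct last entries, so they are independent. Thus $\operatorname{rk}\omega\le\min(\Phi^-,\Phi^+)$. Applying Eqs. (6) and (9) to $\omega^\circ$ gives $|\Gamma|\le R_k^5$. By Lemma 2,
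$$\omega^\circ\text{ is }R_k^5\text{-sparse or }R_k^5\text{-dense.}\tag{10}$$

When the corrected Maxwell count is nearly balanced, we can control both phases at once. Put $\delta_k=R_{k+3}^{-2}$.

**Lemma 4.** Assume $(\mathrm H_k)$ and $|\mu_k|\le\delta_k$. With probability at least $1-\exp(-R_k^{1/100})$:

(i) $0\notin D_{k+2}$.

(ii) Any five sites, including $0$, that are mutually rigid through bonds in $B(0,R_{k+2})$ are already so through bonds in $B(0,R_{k+1})$.

*Proof.* These events are local, so we may use the torus with $n=R_{k+3}$ and assume the event of Lemma 3. Then $n|\bar h|\le\tau/4$. The components of $S=\mathcal B_k\cup B(0,2R_{k+2})$ have diameter at most $5R_{k+2}$.

First let $A$ be the set of present bonds within $S$, and take $F=A^\circ$. Since $A$ supports all the stress witnesses, Eq. (6) gives $\Phi(F)\le\Phi^-$. No body of $F^\flat$ is large enough to contain a line. Every line with a solid site therefore meets $\Gamma$, so $\sum s\le n|\Gamma|$. Equation (9) gives
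$$0\ge\bar h\sum_xs+\tfrac12\tau|\Gamma|-KR_k^4\ge\tfrac14\tau|\Gamma|-KR_k^4.$$
As $F$ cannot be $R_k^5$-dense, it is $R_k^5$-sparse. Each of its components is spanned by its own present bonds, which proves (ii). Every self-stress in $B(0,R_{k+2})$ also splits into self-stresses of diameter at most $R_k^5$. Thus no bond at $0$ is first marked at scale $R_{k+2}$.

Next let $U$ be the span of the mode witnesses up to scale $R_k$ and of all floppy modes supported in $B(0,R_{k+2})$. Let $A$ be the set of all lattice bonds, present or not, that $U$ does not stretch, and take $F=A^\circ$. Then $A\supseteq\omega$, so
$$\Phi(F)\le3N-\dim U\le\Phi^+.$$
For $x\notin S$, all of $U$ vanishes on $B(x,\ell_0)$, so $x$ is solid. By the boundary fact, one body of $F$ meets every line. Every line with a site that is not solid in $F^\flat$ therefore meets $\Gamma$, and $\sum(1-s)\le n|\Gamma|$.

Equation (9) again gives $|\Gamma|\le R_k^5$, and this time $F$ is $R_k^5$-dense. A floppy mode supported in $B(0,R_{k+2})$ is a rigid motion on the large body and vanishes on its distant sites. It thus vanishes on the whole body and splits into modes of diameter at most $R_k^5$. No coordinate at $0$ is first marked at scale $R_{k+2}$, which proves (i). ∎

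### B. Locating the threshold

Restrict $q$ to $J=[2\varepsilon/b,4\varepsilon/b]$. For small $\varepsilon$, $(\mathrm H_1)$ holds throughout $J$. By Lemma 4, $(\mathrm H_{k+1})$ and $|\mu_k|\le\delta_k$ imply $(\mathrm H_{k+2})$. Both steps give the required bounds with a factor of two to spare.

Let $\pi'_j\le\pi_j$ be the probability that a mark at $0$ first appears at scale $R_j$. A mark requires two defects, so $\pi'_j\le K\varepsilon^2R_j^6$. Under $(\mathrm H_k)$,
$$\sum_{j\le k}R_j^3\pi'_j\le\sum_{j\le k}R_j^3(K\varepsilon^2R_j^6)^{3/4}R_j^{-\kappa/4}\le K\varepsilon^{3/2},\tag{11}$$
and therefore
$$\mu_k=3\varepsilon-bq+O(\varepsilon^{3/2}).\tag{12}$$

Suppose that every $q\in J$ had a first index $k$ with $|\mu_k(q)|>\delta_k$. Then $(\mathrm H_{k+1})$ holds at $q$. Assign to $q$ the sign of this $\mu_k$.

This sign is locally constant. The $\mu_j$ are polynomials in $q$, so only an equality $|\mu_j(q)|=\delta_j$ with $j<k$ needs attention. In that case $|\mu_{j+1}-\mu_j|\le9\pi_{j+1}\le\delta_j/2$, so $k=j+1$ and the two signs agree.

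By Eq. (12), however, the endpoints of $J$ have opposite signs. Hence some $q_c\in J$ satisfies $|\mu_k(q_c)|\le\delta_k$ for all $k$. At this point all $(\mathrm H_k)$ hold, Lemma 4 applies at every scale, and $q_c=3\varepsilon/b+O(\varepsilon^{3/2})$.

### C. The floppy phase

Work on $\mathbb Z^3$ at $q_c$, and put $\mathcal B=\bigcup_k\mathcal B_k$. A connected subset of $\mathcal B$ with $R_k^8$ sites, containing $0$, either lies in $\mathcal B_k$ or meets a ball of a higher scale. By Lemmas 3 and 4, such a subset exists with probability at most
$$e^{-R_k^{1/100}}+K\sum_{j>k}R_j^3e^{-R_{j-2}^{1/100}}\qquad(k\ge1).$$
The component sizes of $\mathcal B$ thus have a tail bounded by $Ke^{-m^c}$.

Every finitely supported self-stress or floppy mode is a combination of witnesses. Indeed, its last entry is marked and can be cancelled by a witness. Repeating this terminates, because we stay within the original support and the finitely many finite components of $\mathcal B$ that meet it. Each stress cluster therefore lies in a component of $\mathcal B$.

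Almost surely, the event of Lemma 4 holds for all $k$ beyond some last failure $k_*$; put $k_*=0$ if there is none. Any five mutually rigid sites are so through finitely many bonds. Applying Lemma 4(ii) repeatedly places every body through $0$ inside $B(0,R_{k_*+2})$. This gives the same form of tail for rigid clusters. Clusters only shrink when $q$ decreases, so part (a) is proved.

Let $G$ be the set of sites at which every finitely supported floppy mode of the critical network vanishes. The decomposition into witnesses and Eq. (11) give
$$\mathbb P(0\notin G)+\mathbb P(0\text{ is on a stressed bond})\le K\varepsilon^{3/2}.\tag{13}$$
Moreover, if $x\notin\mathcal B$, then $B(x,\ell_0)$ lies in $G$ and contains no defect.

### D. The rigid phase

Obtain the network at $q>q_c$ from the critical network $\omega$ by adding each brace independently with probability $\delta=(q-q_c)/(1-q_c)$.

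**Lemma 5.** The bonds in $B(0,3L)$ make $G\cap B(0,L)$ mutually rigid, except with probability
$$o(1)+KL^3(1+\delta)^{-\lfloor\sqrt L\rfloor},$$
where the first term tends to zero as $L\to\infty$ and does not depend on $\delta$.

*Proof.* We add the braces in successive shells, a device familiar from connectivity percolation [19]. Condition on $\omega$. With probability $1-o(1)$, all components of $\mathcal B$ meeting $B(0,3L)$ have diameter at most $L^{1/4}$.

Put $\Lambda_i=B(0,2L-i\sqrt L)$. Let $\omega_i$ consist of the bonds of $\omega$ in $B(0,3L)$ and the added braces within the first $i$ shells $\Lambda_j\setminus\Lambda_{j+1}$. Let $V_i$ be the space of its floppy modes restricted to $G\cap\Lambda_i$, modulo rigid motions. Let $\rho_i$ be the rank on $V_i$ of all braces with both ends in $G\cap(\Lambda_i\setminus\Lambda_{i+1})$. Each member of a basis of these braces is added with probability $\delta$, so
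$$\mathbb E\dim V_{i+1}\le\mathbb E\dim V_i-\delta\,\mathbb E\rho_i.$$

We claim that $\dim V_{i+1}\le\rho_i$. Let $\gamma$ be the cube midway between $\Lambda_i$ and $\Lambda_{i+1}$, together with the components of $\mathcal B$ that meet it or are adjacent to it. The outside neighbors of $\hat\gamma$ form a connected set $\Sigma$, which avoids $\mathcal B$ and lies well inside the shell.

Take a mode of $\omega_i$ that stretches none of the braces defining $\rho_i$. It stretches no lattice bond within $B(x,\ell_0)$ for $x\in\Sigma$, so it is a single rigid motion on $\Sigma$. Subtract this motion and restrict to $\hat\gamma$. The result is a finitely supported floppy mode of $\omega$, which vanishes on $G$. This proves the claim.

Hence $\mathbb E\dim V_{i+1}\le(1+\delta)^{-1}\mathbb E\dim V_i$. Since $\dim V_0\le KL^3$, the lemma follows by iteration and Markov's inequality. ∎

Letting $L\to\infty$, we see that all of $G$ is mutually rigid at $q$. Equation (13) and the ergodic theorem prove part (b).

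For part (c), removing unstressed bonds lowers the rank by their number. Thinning the critical braces therefore gives, for $q<q_c$,
$$b(q_c-q)\ge f(q)-f(q_c)\ge(1-q/q_c)(bq_c-K\varepsilon^{3/2}).$$
In a cube of side $L$, a floppy mode of $\omega$ that vanishes on the boundary also vanishes on $G$. All braces with both ends in $G$ thus raise the rank by only $O(L^2)$. Counting the other added braces gives
$$0\le f(q_c)-f(q)\le K\varepsilon^{3/2}(q-q_c)\qquad(q>q_c).$$
The one-sided slopes exist because submodularity of the rank makes $f$ convex. This proves (c).

### E. The transition in a single bond

Give the braces independent uniform labels and insert them in increasing order. Choose $k$ with $R_{k+3}\le n<R_{k+4}$, and put $m=R_k^5$ and $w=m^{-4}\ge n^{-1/600}$. All statements below hold with probability tending to one as $n\to\infty$.

For $|q-q_c|\le w$, an event involving $O(m^3)$ bonds has at most twice its probability at $q_c$. Thus $(\mathrm H_k)$ holds throughout this window. Apply Eq. (10) on a grid of mesh of order $n^{-7}$. No two labels fall in the same grid interval, so every network in the window is $m$-sparse or $m$-dense.

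In the sparse case, each rigid cluster has at most $(m+1)^3\le N^{1/1000}$ sites.

In the dense case, each site outside the large body is moved by a floppy mode of diameter at most $m$. The same mode exists at $q_c-w$. By Eq. (13) and the comparison just made, this local event has probability at most $K\varepsilon^{3/2}$. The concentration bound (A2) shows that the body contains at least $(1-K\varepsilon^{3/2})N$ sites.

At $q_c+w$ the network is dense, by Lemma 5 with $L=n/8$.

It remains to check the lower end. The rank changes by at most one per bond and is additive over cubes up to boundary terms. By the bounded differences inequality, it equals $N[3-f(q)]+O(n^2)$ at both $q_c-w$ and $q_c$. The bound proving (c) shows that it rises by at least $bwN/2$ between these values. If the network at $q_c-w$ were dense, only new braces with an end outside its large body could raise the rank. There are at most $K\varepsilon^{3/2}wN$ of these, a contradiction.

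One insertion in the window therefore changes a sparse network into a dense one. This proves (d).

### F. The elastic moduli

Part (a) and Theorem 1 give $C=0$ for $q\le q_c$, as well as the upper bound in (e). We must still show that the rigid phase bears a load. Fix $q>q_c$. Constants may now depend on $q$ and $\varepsilon$.

For a displacement field $U$ and $z\in\mathbb Z^3$, let $\mathcal E_z^2$ be the sum of $(\mathsf RU)_e^2$ over present bonds in $B(Lz,3L)$. Call the block $z$ *sound* if two conditions hold.

1. There is a set $S_z$ containing 99% of $B(Lz,L)$ on which every $U$ is within $M\mathcal E_z$ of some rigid motion $\psi_z$.
2. Every three sites of $B(Lz,L)$ span a triangle of area at least $1/M$.

By Lemma 5 and finite-dimensional linear algebra, a block is sound with probability arbitrarily close to one if we choose first $L$ and then $M$ large. The range of dependence between blocks is fixed. Counting connected sets therefore gives an exponential tail for the components $\gamma$ of unsound blocks. The same holds for $\lambda_z$, the largest diameter of a set $\hat\gamma$ containing a neighbor of $z$, taken to be zero if there is none.

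For adjacent sound blocks, $S_z$ and $S_{z'}$ share at least three sites. Hence, at any point $r$ of space,
$$|\psi_z(r)-\psi_{z'}(r)|\le K(1+|r-r_{Lz}|)(\mathcal E_z+\mathcal E_{z'}).$$

Let $v$ be one of the six vectors $e_i$ and $e_i+e_j$ with $i<j$, and let $\bar v$ be the corresponding lattice vector. The number $\phi_z=\bar v\cdot\psi_z(r)$ is the same at all points $r$ of the axis $\mathbb R\bar v$.

Consider the blocks $jv$ that lie in no $\hat\gamma$. Two successive ones, $z$ and $z'$, are adjacent or are joined by sound blocks along the outside of one $\hat\gamma$. Summing along this path gives
$$|\phi_z-\phi_{z'}|\le K(1+\lambda_z)\sum_{|y-z|\le\lambda_z+2}\mathcal E_y.$$

Take $U=ar+u$, with $u$ as in Eq. (2). Since $u$ is bounded, $\phi_{jv}=jL\,\bar v\cdot a\bar v+O(1)$ on these blocks. Sum along the axis and apply the ergodic theorem. The Cauchy–Schwarz inequality and the exponential tail of $\lambda_0$ give
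$$|\bar v\cdot a\bar v|\le K\sum_y\mathbb E\big[(1+\lambda_0)1_{\{\lambda_0+2\ge|y|\}}\mathcal E_y\big]\le K\big\langle\omega(g+\mathsf Ru)^2\big\rangle^{1/2},$$
with $K$ independent of $u$. The six numbers $\bar v\cdot a\bar v$ determine $a$, so $C(a)\ge c|a|^2$. This completes the proof of Theorem 2. ∎

## V. CONCLUSION

For weak dilution of the frame, generic BCC and FCC networks undergo the kind of transition proposed in [1]. Clusters stay small up to the threshold, the floppy mode density has a kink, and one bond creates a cluster containing nearly every site. The moduli become positive at the same threshold and do so continuously.

The jump occurs because a rigid region of linear size $\ell$ costs of order $\ell^2$ constraints at its surface, while its corrected Maxwell count fluctuates only by order $\ell^{3/2}$. The continuity comes from the independence of the dilution. It is consistent with the jump of the bulk modulus in jammed packings [11], whose contacts are correlated with their geometry.

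Our proof requires $\varepsilon$ to be very small. It does not reach uniform dilution, where the threshold has $\varepsilon\approx1/4$ for BCC and $\varepsilon\approx1/2$ for FCC. There we obtain continuity of the moduli only under the condition in Section II C. The logarithmic bound is also much weaker than the linear law of effective medium theory [2].

## APPENDIX: FLUCTUATIONS OF THE MAXWELL COUNT

Here we prove Lemma 3. All cube sides are powers of two.

Consider local variables on $T$, each depending on the bonds within distance $2R$ of its site. Variables in the same residue class modulo $8R$ are independent. Hölder's inequality over these classes gives two bounds for any fixed set $S$ of sites. If $\mathbb P(x\in D)\le\pi$ for a random set $D$ of this kind, then
$$\mathbb E\exp\big[|D\cap S|/(8R)^3\big]\le e^{2\pi|S|}.\tag{A1}$$
For a field of this kind with $|\eta|\le9$, Hoeffding's lemma gives
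$$\mathbb P\Big(\Big|\sum_S(\eta-\mathbb E\eta)\Big|>t\Big)\le2e^{-ct^2/(R^3|S|)}.\tag{A2}$$

Suppose $\pi\le R^{-36}$ and $R^{24}\le R_k$. We claim that, except with probability $n^6e^{-\sqrt{R_k}}$, every connected $\gamma$ with at least $R_k$ sites satisfies
$$\#\{x\in D:\operatorname{dist}(x,\gamma)\le R^{12}\}\le KR^{-9}|\gamma|.\tag{A3}$$
Put $M=R^{12}$. A walk around a spanning tree shows that the $M$-neighborhood of a connected set of size $l\ge M$ is covered by a connected family of at most $Kl/M$ grid cubes of side $M$. There are at most $n^3e^{Kl/M}$ such families. Apply (A1) and Markov's inequality to each, and sum over $l\le n^3$. This proves (A3) when its constant is large enough.

By $(\mathrm H_k)$, the bound (A3) applies to each $D_j$ with $j<k$ and $R=R_j$. Since $\pi_kn^3\le1$, Eq. (A1) also gives $|D_k|\le R_k^4$, except with probability $Ke^{-cR_k}$. A connected subset of $\mathcal B_k$ with $l\ge R_k^8$ sites would then satisfy
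$$l\le Kl\sum_{j<k}R_j^{-6}+KR_k^7<l.$$
This proves part (i). Part (ii) follows from (A2).

For part (iii), write $h_{R_k}=\sum_{j\le k}\eta_j$, with $\eta_0=h_{R_0}$ and $\eta_j=h_{R_j}-h_{R_{j-1}}$. Each $\eta_j$ is stationary, bounded by 9, and supported on $D_j$. Let $\bar\eta_j$ be its average over $T$. We show that, for $j<k$ and simultaneously for all $F$,
$$\Big|\sum_xs\,(\eta_j-\bar\eta_j)\Big|\le K|\Gamma|/R_j^3.\tag{A4}$$

Decompose $\eta_j-\bar\eta_j=\sum_Q\zeta_Q$ over dyadic cubes of side at least $M=R_j^{12}$. On a cube of side $M$, $\zeta_Q$ is $\eta_j$ minus its average on $Q$. On a larger cube, it is the average on each of the eight subcubes minus the average on $Q$. Each $\zeta_Q$ sums to zero. Since $s$ is constant on cubes that miss $\Gamma$, only cubes meeting $\Gamma$ contribute.

By Lemma 2(i) and (A3), the cubes of side $M$ contribute at most $KR_j^{-9}|\Gamma|$.

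Call a cube of side $\ell>M$ *bad* if $\|\zeta_Q\|_\infty>\ell^{-5/4}$. By (A2), this has probability at most
$$16e^{-c\ell^{1/2}/R_j^3}\le16e^{-c\ell^{1/4}}.$$
For any other cube, the discrete Poincaré inequality gives
$$\Big|\sum_Qs\,\zeta_Q\Big|\le K\ell\,\|\zeta_Q\|_\infty|\Gamma\cap Q|\le K\ell^{-1/4}|\Gamma\cap Q|.$$
Summed over all scales, these contributions are at most $K|\Gamma|/R_j^3$.

If $\ell^{24}\le R_k$, apply (A3), with $R=\ell$, to the union of the bad cubes of side $\ell$. Those meeting $\Gamma$ have total volume at most $K\ell^{-9}|\Gamma|$, which bounds their contribution up to a constant. There are no bad cubes with $\ell^{24}>R_k$, except with probability $Kn^3\exp(-cR_k^{1/96})$. This proves (A4).

For $j=k$, the left side of (A4) is at most $18|D_k|\le18R_k^4$. The defect sum in Eq. (8) is at most $KR_0^{-9}|\Gamma|$ if $k\ge1$, and at most $6R_0^4$ if $k=0$. For large $R_0$, the errors proportional to $|\Gamma|$ total less than $\tau|\Gamma|/2$. Since $\sum_xh_{R_k}=\Phi^+-\Phi^-$, Eq. (8) becomes Eq. (9).

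Finally, $n$ is at most a fixed power of $R_k$, so the exceptional probabilities sum to less than $\exp(-R_k^{1/100})$ when $R_0$ is large. ∎

## References

[1] M. V. Chubynsky and M. F. Thorpe, Phys. Rev. E **76**, 041135 (2007).

[2] S. Feng, M. F. Thorpe, and E. Garboczi, Phys. Rev. B **31**, 276 (1985).

[3] K. Clinch, B. Jackson, and S. Tanigawa, *Abstract 3-rigidity and bivariate $C_2^1$-splines*, I and II, Discrete Analysis 2022:2 and 2022:3.

[4] B. Jackson, T. Jordán, and S. Villányi, arXiv:2607.26266.

[5] B. Jackson and S. Tanigawa, *A proof of Graver's maximality conjecture*, arXiv:2612.32313, Theorem 1.1.

[6] A. E. Holroyd, Ann. Appl. Probab. **8**, 944 (1998).

[7] C. Moukarzel, P. M. Duxbury, and P. L. Leath, Phys. Rev. E **55**, 5800 (1997).

[8] S. P. Kasiviswanathan, C. Moore, and L. Theran, *The rigidity transition in random graphs*, Proc. SODA (2011).

[9] Y. Peled, arXiv:2605.25711.

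[10] S. P. Obukhov, Phys. Rev. Lett. **74**, 4472 (1995); L. Zhang, D. Z. Rocklin, B. G. Chen, and X. Mao, Phys. Rev. E **91**, 032124 (2015).

[11] W. G. Ellenbroek, V. F. Hagh, A. Kumar, M. F. Thorpe, and M. van Hecke, Phys. Rev. Lett. **114**, 135501 (2015).

[12] Y. Imry and S.-k. Ma, Phys. Rev. Lett. **35**, 1399 (1975); Y. Imry and M. Wortis, Phys. Rev. B **19**, 3580 (1979).

[13] D. S. Fisher, J. Fröhlich, and T. Spencer, J. Stat. Phys. **34**, 863 (1984); J. Z. Imbrie, Commun. Math. Phys. **98**, 145 (1985); J. Bricmont and A. Kupiainen, *ibid.* **116**, 539 (1988).

[14] M. Zahradník, Commun. Math. Phys. **93**, 559 (1984).

[15] R. Bhola, S. Biswas, M. M. Islam, and K. Damle, Phys. Rev. X **12**, 021058 (2022).

[16] R. O'Donnell, *Analysis of Boolean Functions* (Cambridge University Press, 2014).

[17] I. Benjamini, R. Lyons, Y. Peres, and O. Schramm, Ann. Probab. **29**, 1 (2001).

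[18] H. Kesten, *Aspects of first passage percolation*, Lecture Notes in Math. **1180** (1986), Lemma 2.23; Á. Timár, Proc. Amer. Math. Soc. **141**, 475 (2013).

[19] I. Benjamini and V. Tassion, Ann. Inst. H. Poincaré Probab. Statist. **53**, 997 (2017).
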